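# A volume proof of the Kent–Minsky theorem on thick-skinned 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kent and Minsky proved that if the totally geodesic boundary of a compact hyperbolic 3-manifold has a collar of large depth $d$, then its skinning map has diameter $O(e^{-d})$. We give a short proof modelled on the barycenter proof of Mostow rigidity. It uses no gluing of metrics and no perturbation theory of Einstein metrics, and it makes the dependence on the injectivity radius explicit.

## 1. Introduction

Let $M$ be a compact oriented hyperbolic 3-manifold with totally geodesic boundary $Y$. Each point $X$ of the Teichmüller space $\mathcal T(Y)$ determines a convex cocompact structure $M^X$ on the interior of $M$. The cover of $M^X$ corresponding to the boundary is a quasifuchsian manifold $\mathrm{qf}(X,\sigma(X))$. This defines Thurston's *skinning map* $\sigma\colon\mathcal T(Y)\to\mathcal T(\overline Y)$.

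We write $\operatorname{dist}$ for the Teichmüller distance. The boundary has a *collar of depth $d$* if its $d$-neighborhood is homeomorphic to $Y\times[0,d]$.

**Theorem 1.** *For every $m>0$ there is $A_m\ge1$ with the following property. Suppose that $\chi(Y)\ge -m$, that $\operatorname{injrad}(Y)\ge\epsilon$ where $0<\epsilon\le1$, and that $Y$ has a collar of depth $d$. If*
$$a:=A_m\,\epsilon^{-1}e^{-d}<1,$$
*then $\operatorname{dist}(\sigma(X),\overline Y)\le a$ for every $X\in\mathcal T(Y)$.*

In particular, the image of $\sigma$ has diameter less than $Ae^{-d}$ whenever $d\ge T$, where $A=3A_m/\epsilon$ and $T=1+\log(A_m/\epsilon)$. This is the main theorem of Kent and Minsky [KM, Theorem 1]. Like them, we take $Y$ connected. Section 4 treats disconnected boundary and their more general Theorem 2.

### Previous work

Thurston's Bounded Image Theorem says that $\sigma$ has bounded image; see [K] for a proof. Kent [K, Theorem 29] showed that a deep collar forces $\sigma$ to send a large ball to a small set. Kent and Minsky then obtained the global bound above. Later results bound $\sigma$ along thick rays [BKM] and estimate its contraction constant [CD]. I know of no proof of the global bound other than the original one.

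That proof glues two hyperbolic metrics and estimates the curvature of the result. It closes up the manifold using Brooks's circle packing theorem. It then applies an unpublished theorem of Tian, which perturbs an almost hyperbolic metric to a hyperbolic one with estimates independent of the manifold. Hamenstädt and Jäckel [HJ] give detailed proofs of theorems of Tian's type.

### What is new

The proof below needs none of those steps. It also gives the explicit dependence of $A$ and $T$ on $\epsilon$, where [KM] uses compactness of the thick part of moduli space. The exponent is the same as in [KM].

The idea is as follows. If $\sigma(X)$ is within distance $1$ of $\overline Y$, then the barycentric map $M\to M^X$, which never increases volume, loses only a bounded amount of it. The local loss controls the square of the local distortion. A surface deep in the collar has area of order $e^{2d}$, so its root mean square distortion is $O(e^{-d})$. Hence $\sigma(X)$ is in fact within $O(e^{-d})$ of $\overline Y$, and connectedness of $\mathcal T(Y)$ finishes the proof.

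Barycentric extension is due to Douady and Earle [DE]. Its Jacobian bound and the analysis of near equality are due to Besson, Courtois and Gallot [BCG]; see [St] and [So] for later developments. Lemma 3 uses the idea of barycentric straightening of Lafont and Schmidt [LS]. We prove all the barycenter estimates that we need.

### Classical facts used

**(A) Quasiconformal deformations** (Ahlfors–Bers). Write $M$ as the convex core of $N=\mathbb H^3/\Gamma$. Let $\Omega^+$ be a component of the domain of discontinuity, with stabilizer $\Gamma_0$, boundary circle $\Lambda_0$ and complementary disc $\Omega^-$. Thus $Y=\Omega^+/\Gamma_0$ and $\overline Y=\Omega^-/\Gamma_0$.

For each $X$ there is a quasiconformal homeomorphism $F$ of $S^2$ conjugating $\Gamma\supset\Gamma_0$ to Kleinian groups $\Gamma'\supset\Gamma_0'$, with
$$M^X=N':=\mathbb H^3/\Gamma',\qquad X=F(\Omega^+)/\Gamma_0',\qquad \sigma(X)=F(\Omega^-)/\Gamma_0'.$$
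The markings are induced by $F$, and $\sigma(Y)=\overline Y$. The map $\sigma$ is 1-Lipschitz, because a $K$-quasiconformal map of conformal boundaries induces a $K$-quasiconformal conjugacy on the whole sphere.

**(B) The Reich–Strebel inequality** [G, Chapter 6]. Let $G\colon Y\to Z$ be a marking-preserving diffeomorphism of closed Riemann surfaces, with pointwise dilatation $K_G\ge1$. Then
$$e^{2\operatorname{dist}(Y,Z)}\le\sup_q\int_YK_G\,|q|,$$
where $q$ ranges over the holomorphic quadratic differentials with $\int_Y|q|=1$.

Take norms with respect to the hyperbolic metric. The mean value inequality on discs of radius $\epsilon$ gives $\|q\|_2^2\le\|q\|_\infty=O(\epsilon^{-2})$. So Cauchy–Schwarz gives a universal $C$ with
$$\operatorname{dist}(Y,Z)\le C\epsilon^{-1}\|K_G-1\|_{L^2(Y)}.\tag{1}$$

**(C) The Gauss map.** The Gauss map of a cooriented surface in $\mathbb H^3$ sends a point to the endpoint of its normal ray. If $S$ is the shape operator, the normal flow for time $s$ has derivative $\cosh s\,I+\sinh s\,S$. So the derivative of the Gauss map at $x$ is $I+S$, measured in the visual metric from $x$.

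## 2. Barycenters

We use the ball model, and write $U(x,R)$ for the open hyperbolic ball of radius $R$ about $x$. For $\xi\in S^2$ let $\beta_\xi$ be the Busemann function vanishing at $0$. In an orthonormal frame at $0$, its gradient is $-\xi$ and its Hessian is $I-\xi\xi^{T}$. The visual probability measure from $x$ is $d\nu_x=e^{-2\beta_\xi(x)}d\nu_0$.

Let $\mu$ be a probability measure on $S^2$ with full support and no atoms. The function $\int\beta_\xi\,d\mu(\xi)$ is proper and has positive definite Hessian. Its unique critical point is the *barycenter* $\operatorname{bar}(\mu)$. Barycenters commute with isometries, and $\operatorname{bar}(\nu_x)=x$. For a homeomorphism $F$ of $S^2$ put
$$B_F(x)=\operatorname{bar}(F_*\nu_x),\qquad \delta(x)=1-|\operatorname{Jac}B_F(x)|.$$
The map $B_F$ is smooth by the implicit function theorem, and it is equivariant whenever $F$ is.

Suppose that $\operatorname{bar}(\mu)=0$, and put $H=\int\xi\xi^T d\mu$. Differentiating the critical point equation shows that a variation $\dot\mu$ moves the barycenter with velocity $\dot b$, where
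$$(I-H)\,\dot b=\int\xi\,d\dot\mu.\tag{2}$$

The matrix $H$ is positive definite with trace $1$, so $p:=\sqrt{27\det H}$ lies in $(0,1]$. The elementary symmetric functions of its eigenvalues satisfy $s_1=1$ and $s_2^2\ge3s_1s_3=p^2/9$. Therefore
$$\det(I-H)=s_2-s_3\ \ge\ \frac{p(9-p)}{27}\ \ge\ \sqrt{\det H}.\tag{3}$$

We say that a map is *$\eta$-close to an isometry on $U(x,R)$* if, after composing on both sides with isometries so that $x=0$, it is within $\eta$ of the identity in $C^2(U(0,R))$.

**Lemma 2.** *We have $\delta\ge0$. For each $R$ there are $c_R,C_R>0$, independent of $F$, such that if $\delta(x)\le c_R$, then $B_F$ is $C_R\sqrt{\delta(x)}$-close to an isometry on $U(x,R)$.*

*Proof.* Assume that $x=B_F(x)=0$, and take $\mu=F_*\nu_0$. Put
$$L=3\int F(\xi)\,\xi^T\,d\nu_0,\qquad \ell=|\det L|.$$
Equation (2) reads $(I-H)\,DB_F=\frac23L$. Since $\int\xi\xi^Td\nu_0=I/3$, Cauchy–Schwarz gives $LL^T\le3H$. Hence $\ell\le p\le1$ and $\ell(9-\ell)\le p(9-p)$. By (3),
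$$|\operatorname{Jac}B_F(0)|\le\frac{8\ell}{p(9-p)}\le\frac8{9-\ell}.$$
Thus $\delta(0)\ge(1-\ell)/9\ge0$.

Write $L=QP$ with $Q$ orthogonal and $P$ positive semidefinite. Then
$$\int|F(\xi)-Q\xi|^2\,d\nu_0=2-\tfrac23\operatorname{tr}P\le2-2\ell^{1/3}\le18\,\delta(0).$$
Replace $F$ by $Q^{-1}F$, so that $\|F-\mathrm{id}\|_{L^2}\le\sqrt{18\,\delta(0)}$.

The point $y=B_F(z)$ is the unique solution of
$$\Phi_F(z,y):=\int\nabla\beta_{F(\xi)}(y)\,e^{-2\beta_\xi(z)}\,d\nu_0(\xi)=0.$$
For $(z,y)$ in a compact set, the integrand and each of its derivatives in $(z,y)$ are Lipschitz functions of the point $F(\xi)$. So $\Phi_F-\Phi_{\mathrm{id}}=O(\sqrt{\delta(0)})$ there, in every $C^k$ norm. The equation $\Phi_{\mathrm{id}}=0$ has the nondegenerate solution $y=z$, and the implicit function theorem gives the claim. ∎

**Lemma 3.** *Let $u,v$ be smooth maps from a Riemannian surface to $\mathbb H^3$, and put $\lambda=\max(\|Du\|,\|Dv\|)$. Then*
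$$\Psi(y,s)=\operatorname{bar}\big((1-s)\,\nu_{u(y)}+s\,F_*\nu_{v(y)}\big)$$
*is a smooth homotopy from $u$ to $B_F\circ v$, and*
$$\int_0^1|\operatorname{Jac}\Psi(y,s)|\,ds\le16\,\lambda(y)^2.$$

The bound does not depend on $F$, or on how far the homotopy moves points.

*Proof.* Fix $(y,s)$ with $0<s<1$. Let $\mu$ be the measure defining $\Psi(y,s)$, and assume that $\operatorname{bar}(\mu)=0$. Suppose that a variation of $\mu$ satisfies
$$\Big|\int\phi\,d\dot\mu\Big|\le k\,\|\phi\|_{L^2(\mu)}\quad\text{for all continuous }\phi.$$
Taking $\phi$ linear and using (2), we get $|H^{-1/2}(I-H)\dot b|\le k$.

Busemann functions are 1-Lipschitz, so in a unit direction along the surface we have $|\dot\mu|\le2\lambda\mu$. There we may take $k=2\lambda$. In the $s$-direction we have $\dot\mu=F_*\nu_{v(y)}-\nu_{u(y)}$, and these two probability measures are at most $\mu/s$ and $\mu/(1-s)$ respectively. There we may take $k=s^{-1/2}+(1-s)^{-1/2}$.

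By (3), $\det\big(H^{-1/2}(I-H)\big)\ge1$. Hadamard's inequality now gives
$$|\operatorname{Jac}\Psi|\le4\lambda^2\big(s^{-1/2}+(1-s)^{-1/2}\big).$$
Integrate over $s$. ∎

## 3. Proof of Theorem 1

It suffices to prove the implication
$$\operatorname{dist}(\sigma(X),\overline Y)<1\quad\Longrightarrow\quad\operatorname{dist}(\sigma(X),\overline Y)\le a.\tag{4}$$
Indeed, this distance is a continuous function on the connected space $\mathcal T(Y)$ and vanishes at $X=Y$. By (4), it omits the interval $(a,1)$.

So fix $X$ with $\operatorname{dist}(\sigma(X),\overline Y)<1$, and take $F$ as in (A). The maps $B=B_F$ and $B'=B_{F^{-1}}$ descend to maps $B\colon N\to N'$ and $B'\colon N'\to N$. By Lemma 2, neither increases volume.

### Step 1. The map $B$ loses a bounded amount of volume

Let $i\colon Y\to N$ be the inclusion of $\partial M$. We first construct a map $j\colon Y\to N'$ of bounded energy.

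For $z$ in a Jordan domain $\Omega\subset S^2$, choose a Riemann map $f\colon\mathbb D\to\Omega$ with $f(0)=z$, viewing the unit disc $\mathbb D$ as a hemisphere. Let $g$ be the Möbius map with the same 2-jet as $f$ at $0$. Let $\mathrm{Ep}(z)\in\mathbb H^3$ be the image under $g$ of the center of the ball. This is Epstein's map [E]. It is smooth and commutes with Möbius maps.

If we normalize so that $g=\mathrm{id}$, then $f(w)=w+cw^3+\cdots$, and $|c|\le1$ by the area theorem. The derivative of $\mathrm{Ep}$ at $z$ is a continuous function of $c$ alone. So $\mathrm{Ep}$ is $L_0$-Lipschitz for the Poincaré metric of $\Omega$, with $L_0$ universal.

By our assumption on $X$, there is a marking-preserving diffeomorphism $h\colon\overline Y\to\sigma(X)$ with $\|Dh\|^2\le e^2\operatorname{Jac}h$. Take $\Omega=F(\Omega^-)$ and $j=\mathrm{Ep}\circ h$, identifying $Y$ and $\overline Y$ as Riemannian surfaces. By Gauss–Bonnet,
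$$\int_Y\|Dj\|^2\le2\pi m\,e^2L_0^2.$$

Apply Lemma 3 to the lifts of $i$ and $j$, once with $F^{-1}$ and once with $F$. The homotopies are equivariant, so they descend to homotopies $i\simeq B'j$ in $N$ and $j\simeq Bi$ in $N'$. Compose the second with $B'$ and concatenate. We obtain a homotopy $i\simeq B'Bi$ whose image has volume at most
$$V:=64\pi m\,(1+e^2L_0^2).$$

Every interior point $x$ of $M$ lies in this image or in $B'B(M)$. Otherwise $\partial M$ would be null-homologous in $N\setminus\{x\}$, whereas a proper ray from $x$ to infinity has intersection number one with $\partial M$. Hence
$$\operatorname{vol}M\le\operatorname{vol}B'B(M)+V\le\operatorname{vol}B(M)+V,$$
where images are measured without multiplicity.

Let $E$ be the set of points of $M$ that share their $B$-image with another point of $M$. It is $\sigma$-compact, and the area formula gives
$$\operatorname{vol}B(M)\le\int_{M\setminus E}|\operatorname{Jac}B|+\frac12\int_E|\operatorname{Jac}B|.$$
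Since $|\operatorname{Jac}B|\le1$, we conclude that
$$\int_M\delta\le V\qquad\text{and}\qquad\operatorname{vol}E\le2V.\tag{5}$$

### Step 2. The map $B$ is almost isometric near a deep level of the collar

Distinct lifts of $Y$ are at least $2d$ apart, because each component of the preimage of a product neighborhood contains just one lift. So the collar is $Y\times[0,d)$ with metric $dt^2+\cosh^2t\;g_Y$. The level $Y_t=Y\times\{t\}$ is conformal to $Y$, and both its principal curvatures equal $\tanh t$.

Fix $r\ge1$ so that a ball of radius $r$ in $\mathbb H^3$ has volume greater than $2V$. Let $\tau>0$ be a small number. Every requirement on $\tau$ below depends only on $r$, and hence only on $m$. Consider the interval
$$d-3r-V/\tau\ \le\ t\ \le\ d-3r.$$
The hypothesis $a<1$ says that $\epsilon e^d>A_m$. So if $A_m$ is large enough, then $t>3r$ and $\epsilon\cosh(t-3r)>3r$ throughout this interval. By (5), we can fix $t$ in the interval with
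$$\int_{Y_t}\delta\le\tau.\tag{6}$$

A loop of length less than $6r$ through a point $x\in Y_t$ stays in the collar. It projects to a loop of length less than $2\epsilon$ in $Y$, so it is null-homotopic. Thus the ball of radius $3r$ about $x$ is embedded in $M$. The intrinsic unit disc about $x$ in $Y_t$ is also embedded, and has area greater than $1$.

By (6), this disc contains a point at which $\delta\le\tau$. Lemma 2 at that point gives $\delta(x)=O(\sqrt\tau)$. For small $\tau$ we may therefore apply Lemma 2 at $x$ itself:

> $(*)$ For every $x\in\mathbb H^3$ lying over $Y_t$, the map $B$ is $C_{3r}\sqrt{\delta(x)}$-close to an isometry on $U(x,3r)$, and $\delta(x)=O(\sqrt\tau)$.

### Step 3. The image of this level is embedded and convex

For small $\tau$, statement $(*)$ implies that $B$ is injective on $U(x,3r)$ and that
$$B(U(x,r))\subset U(B(x),3r/2)\subset B(U(x,2r)).$$

Suppose that $B(x)=B(x')$ for distinct points $x,x'\in\mathbb H^3$ over $Y_t$. They are at least $3r$ apart, so $U(x,r)$ and $U(x',2r)$ are disjoint. Each point of the first ball has the same image as some point of the second. Two such points are not $\Gamma$-equivalent, because $B$ is equivariant and $\Gamma'$ acts freely. So $E$ contains an embedded ball of radius $r$, contradicting (5). Hence $B$ embeds $Y_t$ in $N'$.

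Let $\widetilde Y_t$ be the $\Gamma_0$-invariant lift of $Y_t$, cooriented by increasing $t$. Then $\Sigma=B(\widetilde Y_t)$ is a properly embedded cooriented plane on which $\Gamma_0'$ acts cocompactly. By $(*)$, its principal curvatures at $B(x)$ are
$$\tanh t+O_r\big(\sqrt{\delta(x)}\big),\tag{7}$$
and so are positive for small $\tau$.

The closed side of $\Sigma$ opposite to the normal is connected and locally convex, hence convex. It accumulates on the limit set $F(\Lambda_0)$ of $\Gamma_0'$. Each tangent plane of $\Sigma$ supports this convex set, so no normal ray of $\Sigma$ ends in $F(\Lambda_0)$. The Gauss map of $\Sigma$ therefore takes all its values in one of the two domains $F(\Omega^\pm)$.

### Step 4. Conclusion

Let $G$ be $B|_{\widetilde Y_t}$ followed by the Gauss map of $\Sigma$. By $(*)$, (7) and (C), it is a local diffeomorphism with $K_G-1=O_r(\sqrt\delta)$.

The map $G$ has the same equivariance as $F$. So it descends to a local diffeomorphism $\overline Y\to\sigma(X)$ or $Y\to X$ that is homotopic to the map induced by $F$. Such a map is a marking-preserving diffeomorphism. Since $d-t$ is bounded in terms of $m$, (6) gives
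$$\|K_G-1\|^2_{L^2(Y)}=O_r\Big(\frac1{\cosh^2t}\int_{Y_t}\delta\Big)=O_m(e^{-2d}).$$

If $A_m$ is large enough, (1) now shows that either $\operatorname{dist}(\sigma(X),\overline Y)\le a$ or $\operatorname{dist}(X,Y)\le a$. The second alternative implies the first, since $\sigma$ is 1-Lipschitz and $\sigma(Y)=\overline Y$. This proves (4), and with it Theorem 1. ∎

## 4. Complements

### Disconnected boundary

Suppose that $Y$ has components $Y^k$, and give $\mathcal T(Y)=\prod_k\mathcal T(Y^k)$ the supremum metric. Carry out Step 1 with one pair of homotopies for each component, and Steps 2–4 on each component separately. If $\operatorname{dist}(\sigma(X),\overline Y)<1$, we find for each $k$ that
$$\operatorname{dist}(\sigma(X)^k,\overline Y{}^k)\le a\quad\text{or}\quad\operatorname{dist}(X^k,Y^k)\le a.$$

Every $X$ is within $3a$ of a point for which the second alternative fails for all $k$. Since $\sigma$ is 1-Lipschitz, $\operatorname{dist}(\sigma(X),\overline Y)<1-3a$ implies $\operatorname{dist}(\sigma(X),\overline Y)\le4a$. Connectedness gives Theorem 1 with $7A_m$ in place of $A_m$.

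### Boundary that is not totally geodesic

The same argument proves [KM, Theorem 2], with their constant $K$ equal to $1/3$.

**Theorem 4.** *Given $m,\epsilon>0$ there are $A,T$ with the following property. Let $N$ be a convex cocompact hyperbolic 3-manifold with connected incompressible conformal boundary $W$. Put $\overline Y=\sigma(W)$, and suppose that $\chi(Y)\ge-m$ and $\operatorname{injrad}(Y)\ge\epsilon$. Suppose that the covering $\mathrm{qf}(W,\overline Y)\to N$ embeds the $d$-neighborhood of the convex core, where $d\ge T$.*

*Then the image of $\sigma$ has diameter at most $Ae^{-d}$. Moreover, for every $X$, the $d/3$-neighborhood of the convex core of $\mathrm{qf}(X,\sigma(X))$ embeds in the deformation $N'$ of $N$ with conformal boundary $X$.*

*Proof.* Keep the notation of (A), except that $\Omega^\pm$ are now quasidiscs and $\Omega^+/\Gamma_0=W$.

**The collar.** For $z\in\Omega^-$, let $\mathrm{Ep}_t(z)$ be the point at distance $t$ from $\mathrm{Ep}(z)$ on the ray to $z$. We use the following standard consequence of Epstein's local formulas and the Kraus–Nehari bound; see [E], [B, §6.1] and [BBB, §2.1]. For $t\ge t_0$, the map $\mathrm{Ep}_t$ is an immersion normal to these rays. Its induced metric is $(1+O(e^{-2t}))\cosh^2t\;g_Y$, and its principal curvatures are $1+O(e^{-2t})$. Here $t_0$ and the implied constants are universal.

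Let $Y_t$ be the image surface in $\mathbb H^3/\Gamma_0$. In the normalization of Step 1, the classical estimates for univalent functions show that $\Omega^-$ contains $\{|w|<1/2\}$ and that $\Lambda_0$ has spherical diameter bounded below. So the distance from $\mathrm{Ep}_t(z)$ to the convex hull of $\Lambda_0$ is $t+O(1)$. This distance is convex in $t$, so after enlarging $t_0$ it has positive derivative for $t\ge t_0$.

Thus $Y_{t_0}$ is transverse to the rays leaving the convex core orthogonally. Projection along them to $\overline Y$ is a covering map and a homotopy equivalence, so $Y_{t_0}$ is embedded. As in Step 3, it bounds a convex set, and the parallel surfaces $Y_t$ foliate the outside of this set. For $t\le d-O(1)$ they embed disjointly in $N$.

We need one topological observation. Let $\Sigma$ be a $\Gamma_0$-invariant plane whose quotient is a closed surface that embeds in $N$, and let $\mathcal O$ be the side of $\Sigma$ facing $\Omega^+$. If $\mathcal O$ contained $\gamma\Sigma$ for some $\gamma\in\Gamma\setminus\Gamma_0$, then $\gamma\Lambda_0\subset\overline{\Omega^+}$. This forces $\gamma\Lambda_0=\Lambda_0$, which is impossible because the convex core of $\mathbb H^3/\Gamma_0$ embeds. So $\mathcal O$ is a component of $\mathbb H^3\setminus\Gamma\Sigma$, and $\mathcal O/\Gamma_0$ embeds in $N$ as a neighborhood of its only end. The same observation holds in $N'$, since $F$ is a conjugacy.

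It follows that $Y_{t_0}$ bounds a compact submanifold $M\subset N$, with a collar made of the levels $Y_t$ for $t_0\le t\le d-O(1)$. Assume that $\operatorname{dist}(\sigma(X),\overline Y)<1$. Steps 1–3 apply with $i=\mathrm{Ep}_{t_0}$, changing only universal constants. The estimate in Step 4 becomes
$$K_G-1=O_r(\sqrt\delta+e^{-2t}),$$
which gives the same $L^2$ bound.

**The map $G$ takes values in $F(\Omega^-)$.** Let $\mathcal O$ be the side of $\Sigma=B(\widetilde Y_t)$ facing $F(\Omega^+)$. If $G$ took values in $F(\Omega^+)$, then $\mathcal O$ would contain the open half-space beyond each tangent plane of $\Sigma$. Take a ball of radius $r$ centered on $\widetilde Y_{t+3r/2}$. By $(*)$, the map $B$ sends it diffeomorphically into such a half-space.

This ball embeds in the compact region $M_t\subset M$ bounded by $Y_t$. The map $B|_{M_t}$ has degree zero over $\mathcal O/\Gamma_0'$, since that set is connected, unbounded and disjoint from $B(Y_t)$. So every point of the ball shares its image with another point of $M_t$. This contradicts (5).

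Hence $\operatorname{dist}(\sigma(X),\overline Y)=O_{m,\epsilon}(e^{-d})$. The connectedness argument, started at $X=W$, shows that this bound and the constructions above hold for all $X$.

**The embedded neighborhood.** We now know that $\mathcal O$ is the convex side of $\Sigma$, and that $\mathcal O/\Gamma_0'$ embeds in $N'$. It remains to show that $\Sigma$ is at distance more than $d/3$ from the convex hull of $F(\Lambda_0)$.

Identify $\widetilde Y_t$ with $\Omega^-$, and let $\Delta$ be the closed disc of Poincaré radius $e^{-t}$ about a point $x$. Normalize moduli so that $\{1<|w|<R\}$ has modulus $\log R$. Then $\Omega^-\setminus\Delta$ has modulus at least $t$. For small $\tau$ and large $T$, the map $G$ is 2-quasiconformal, so $F(\Omega^-)\setminus G(\Delta)$ has modulus at least $t/2$.

By $(*)$ and (C), the set $G(\Delta)$ has visual diameter bounded below as seen from $B(x)$. Teichmüller's module theorem [A, Chapter 4] implies that if two continua in $S^2$ are separated by an annulus of modulus $s$, then the product of their diameters is $O(e^{-s})$. So $F(\Lambda_0)$ has visual diameter $O(e^{-t/2})$ from $B(x)$. Its convex hull is therefore at distance at least $t/2-O(1)$ from $B(x)$, and this exceeds $d/3$ when $T$ is large. ∎

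As in [KM], boundedness of $\sigma$ shows that the manifold is acylindrical. Taking $X$ to be the structure with totally geodesic boundary shows that this boundary has a collar of depth $d/3$.
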